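\documentclass[a4paper,fleqn]{cas-sc}

\usepackage[numbers,sort&compress]{natbib}
\usepackage{amsmath,amssymb}
\usepackage{booktabs}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\At}{\mathcal{A}}
\newcommand{\Bi}{\mathcal{B}}
\newcommand{\tu}{\tilde u}
\newcommand{\tw}{\tilde w}
\newcommand{\conv}{\operatorname{conv}}

\begin{document}
\shorttitle{Sharp Absorbing Sets for ETM-3D}
\title[mode=title]{Sharp Absorbing Sets, the Global Stability Threshold, and the Lyapunov Dimension of the ETM-3D Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We sharpen the absorbing-ball theorem of Khalili-Amirabadi and Jalaeian-Farimani for the quadratic flow ETM-3D. For every $\rho\geq0$ we construct an explicit convex positively invariant set that lies strictly inside their ball, contains the global attractor, and touches it. The set is a single point exactly when $\rho$ is below an algebraic number $\rho_c\in(2.188,2.189)$, so the first fold of equilibria is the exact threshold of global stability. For $\rho\geq\rho_c$ the set is an intersection of four ellipsoids with an equilibrium on its boundary. After division by $3\rho^2$, both this set and the convex hull of the attractor converge to the bicylinder $y^2+2\max(x^2,z^2)\leq1$ as $\rho\to\infty$. The construction is therefore asymptotically optimal among all convex absorbing sets, and its volume is asymptotically at most $2/\pi$ times that of any absorbing ellipsoid. For $\rho\geq24/5$, which includes all reported chaotic regimes, the Lyapunov dimension of the global attractor equals $3-8/\sigma$, where $-\sigma$ is the most negative eigenvalue at the same equilibrium. All proofs are analytical.
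\end{abstract}

\maketitle

\section{Introduction}
Quadratic flows with an energy-preserving nonlinearity are usually shown to be bounded by means of a shifted energy, an argument that goes back to Lorenz \cite{Lorenz1963} and was systematized by Schlegel and Noack \cite{Schlegel2015}. The resulting ball can be optimized by semidefinite programming \cite{Liao2025}, and recent work extends the optimization to ellipsoids defined by weighted energies \cite{Bhattacharjee2026}. Intersections of quadrics \cite{Doering1995} and polynomial Lyapunov functions of higher degree \cite{Goluskin2020} give finer enclosures. Such an upper bound does not by itself show how much room for improvement is left. A similar gap occurs for global stability, where the energy method may stop far below the true threshold \cite{Darrow2026}.

We close these gaps for the ETM-3D system of Khalili-Amirabadi and Jalaeian-Farimani \cite{ETM},
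\begin{equation}
\begin{aligned}
\dot{x}&=-2x-\rho y+yz,\\
\dot{y}&=x-y+\rho z-2xz,\\
\dot{z}&=\rho y-5z+xy,
\end{aligned}
\label{eq:system}
\end{equation}
on its benchmark domain $\rho\geq0$. Put $K=3\rho^2-\rho$. Theorem~1 of \cite{ETM} provides the absorbing ball $\Omega_\rho$ with center $(2\rho,0,1-\rho)$ and radius
\begin{equation}
R_\Omega=\sqrt{\rho^2+\tfrac14K^2+\tfrac14(\rho-1)^2}
+\sqrt{2\rho^2+\tfrac14K^2+\tfrac54(\rho-1)^2}.
\label{eq:old}
\end{equation}
No sharpness is claimed there, and we know of no other bound for this system. The same paper reports numerically a first saddle-node at $\rho\approx2.18875863$ and the onset of chaos at $\rho\approx4.815$.

Our main result, Theorem~4, replaces $\Omega_\rho$ by a smaller convex set that touches the global attractor for every $\rho\geq0$ and asymptotically coincides with its convex hull. It rests on an ellipsoid fitted to a left eigenvector of one equilibrium (Theorem~2), which also yields the exact global stability threshold (Theorem~3) and, in Theorem~5, an exact dimension formula. Several tools are borrowed. Combinations of two quadratic invariants are used as Lyapunov functions in \cite{Tsang2008}, and inequalities of the form $\dot U+\gamma U\leq0$ are the certificates optimized numerically in \cite{Bhattacharjee2026,Goluskin2020}. Time averages are bounded with auxiliary functions as in \cite{Tobasco2018}, and the dimension is estimated by Leonov's method \cite{Kuznetsov2016}. What is new is the explicit choice of certificates and the proof that they are sharp.

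\section{Structural Properties and Absorbing Ellipsoids}
Let $\bx=(x,y,z)^T$, and denote the vector field by $f(\bx)=A\bx+N(\bx)$, where $N(\bx)=(yz,-2xz,xy)^T$. Its divergence is $-8$. Throughout, the weights $a$ and $c$ satisfy $a+c=2$. The Euler top $\dot\bx=N(\bx)$ conserves each of the energies $H_a(\bx)=\frac12(ax^2+y^2+cz^2)$, and along \eqref{eq:system}
\begin{equation}
\dot H_a=-2ax^2-y^2-5cz^2+(1-a\rho)xy+(1+c)\rho yz.
\label{eq:Hdot}
\end{equation}
For $0<a<2$, this form is negative definite if and only if
\begin{equation}
\frac{(1-a\rho)^2}{8a}+\frac{(1+c)^2\rho^2}{20c}<1.
\label{eq:negdef}
\end{equation}

A set is called \emph{absorbing} if the image of every bounded set lies in it for all sufficiently large times. When a bounded absorbing set exists, the bounded complete trajectories form a compact invariant set $\At_\rho$, the \emph{global attractor}. Every neighborhood of $\At_\rho$ is absorbing, and every closed absorbing set contains $\At_\rho$ \cite[Ch.~I]{Temam1997}.

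For $0<a<2$ define $x_a=(1+c)\rho/a$, $z_a=(1-a\rho)/c$, and
\begin{equation}
V_a=a(x-x_a)^2+y^2+c(z-z_a)^2,\qquad
R_a^2=K^2+\tfrac43ax_a^2+\tfrac{25}9cz_a^2.
\label{eq:Va}
\end{equation}

\textbf{Theorem 1:} The inequality $\dot V_a\leq R_a^2-V_a$ holds on $\R^3$. Hence $\{V_a\leq R_a^2+\varepsilon\}$ is positively invariant for $\varepsilon\geq0$ and absorbing for $\varepsilon>0$. For $\rho\geq1$, the ball $\{V_1\leq R_1^2\}$ lies in the interior of $\Omega_\rho$.

\emph{Proof:} The shifts cancel the cross terms of \eqref{eq:Hdot}, leaving
\[
\tfrac12\dot V_a=-2ax(x-x_a)-y^2+Ky-5cz(z-z_a).
\]
With $s_1=x-x_a$ and $s_3=z-z_a$ we obtain
\[
\dot V_a+V_a=-a(3s_1^2+4x_as_1)-y^2+2Ky-c(9s_3^2+10z_as_3)\leq R_a^2.
\]
For $a=1$ the center is that of $\Omega_\rho$, and $R_1^2=K^2+\frac{16}3\rho^2+\frac{25}9(\rho-1)^2$. Minkowski's inequality applied to \eqref{eq:old} gives
\begin{equation}
R_\Omega^2\geq K^2+(3+2\sqrt2)\rho^2+\tfrac12(3+\sqrt5)(\rho-1)^2.
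\label{eq:mink}
\end{equation}
Thus $R_\Omega^2-R_1^2\geq0.49\rho^2-0.16(\rho-1)^2>0$ for $\rho\geq1$. \hfill$\square$

Inequality \eqref{eq:mink} also shows that the origin is an interior point of $\Omega_\rho$ for every $\rho\geq0$.

\section{Equilibria and the Critical Parameter}
It is convenient to parametrize equilibria by their second coordinate. For $y=s$ with $s^2\neq10$, the equations $\dot x=\dot z=0$ have the unique solution
\begin{equation}
X(s)=-\frac{\rho s(s-5)}{s^2-10},\qquad Z(s)=\frac{\rho s(s-2)}{s^2-10}.
\label{eq:XZ}
\end{equation}
At this point $\dot y$ equals $g(s)=-sP_\rho(s)/(s^2-10)^2$, where
\begin{equation}
P_\rho(s)=(s^2-10)^2+\rho(s-5)(s^2-10)-\rho^2b(s),\qquad
b(s)=(s-2)(3s^2-10s-10).
\label{eq:P}
\end{equation}
For $s>5$ and $\rho>0$ we have
\begin{equation}
\rho-Z=-\frac{2X}s,\qquad \rho+X=\frac{5Z}s,\qquad
-\rho<X<0,\qquad \tfrac78\rho<Z<\rho.
\label{eq:basic}
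\end{equation}
The lower bound on $Z$ is equivalent to $(s-8)^2+6>0$.

For $s\geq5$ we have $b(s)>0$, so $P_\rho(s)$ is a concave quadratic in $\rho$ with the single positive zero
\begin{equation}
r(s)=\frac{2(s^2-10)}{\sqrt{(s-5)^2+4b(s)}-(s-5)},
\end{equation}
and $P_\rho(s)<0$ exactly when $\rho>r(s)$. Since $r(s)\to\infty$ as $s\to\infty$, we may define the algebraic number
\begin{equation}
\rho_c=\min_{s\geq5}r(s).
\label{eq:rhoc}
\end{equation}

\textbf{Lemma 1:} We have $2.188<\rho_c<2.189$. For $\rho\geq\rho_c$, the largest real root $\eta$ of $P_\rho$ exceeds $5$. It is a multiple root when $\rho=\rho_c$, and $P_\rho$ has a further root in $(4,\eta)$ when $\rho>\rho_c$. If $\rho\geq24/5$, then
\begin{equation}
\eta>12\rho\geq57.6,\qquad K-\tfrac43\rho<\eta<K,\qquad \rho^2<0.4\,\eta.
\label{eq:eta}
\end{equation}

\emph{Proof:} For $a=1/2$, condition \eqref{eq:negdef} reads $13\rho^2-12\rho-36<0$. It holds on $[0,2.188]$, where it excludes nonzero equilibria, so $\rho_c>2.188$. At $\rho=2.189$ and $s=5.6$,
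\[
P_\rho(s)=456.2496+12.816\rho-101.088\rho^2<0,
\]
so $\rho_c<2.189$. Because $r(5)=\sqrt5>\rho_c$, the minimum in \eqref{eq:rhoc} is attained at some $s_c>5$. For $\rho\geq\rho_c$ we have $P_\rho(s_c)\leq0$, whence $\eta\geq s_c$. At $\rho=\rho_c$ the polynomial is nonnegative on $[5,\infty)$, so $\eta$ is a multiple root. For $\rho>\rho_c$ we have $P_\rho(s_c)<0$, while $P_\rho(4)=36-6\rho+4\rho^2>0$.

Finally, $g=K-s-(2\rho-1)(\rho+X)-(\rho-Z)(\rho-2X)$, so \eqref{eq:basic} gives
\[
K-s-16\rho^2/s<g(s)<K-s\qquad(s>5).
\]
For $\rho\geq24/5$ this implies $g(12\rho)>\rho(3\rho-43/3)>0$, and hence $\eta>12\rho$. Setting $s=\eta$ gives the second statement of \eqref{eq:eta}. The third follows from $\eta>3\rho^2-\frac73\rho>2.5\rho^2$. \hfill$\square$

For $\rho\geq\rho_c$ we write from now on $X=X(\eta)$, $Z=Z(\eta)$, and
\[
E=(X,\eta,Z)^T,\qquad J=Df(E),\qquad B=2Z-1,\qquad D=\rho-2X.
\]
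By \eqref{eq:basic} and $\rho>2$,
\begin{equation}
Z>1,\qquad \tfrac54\rho<B<2\rho,\qquad \rho<D<3\rho.
\label{eq:BD}
\end{equation}

\section{An Invariant Ellipsoid Through the Equilibrium}
Let $\rho\geq\rho_c$. Put $(u,v,w)^T=\bx-E$ and
\[
\tau=v/\eta,\qquad \tu=u-X\tau,\qquad \tw=w-Z\tau.
\]
Then $\bx=(1+\tau)E+(\tu,0,\tw)^T$, and \eqref{eq:system} becomes
\begin{equation}
\begin{aligned}
\dot u&=-2u+\eta w+2X\tau+vw,\\
\dot v&=-Bu-v+Dw-2uw,\\
\dot w&=\eta u-5w+5Z\tau+uv.
\end{aligned}
\label{eq:shifted}
\end{equation}

\subsection{A Dissipation Identity}
For $\gamma\in[0,1]$ define
\begin{equation}
p=\eta\,\frac{(5-\gamma)B-\eta D}{\eta^2-(2-\gamma)(5-\gamma)},\qquad
q=\eta\,\frac{\eta B-(2-\gamma)D}{\eta^2-(2-\gamma)(5-\gamma)}.
\label{eq:pq}
\end{equation}
These numbers solve
\begin{equation}
q=B+(2-\gamma)p/\eta,\qquad p=-D+(5-\gamma)q/\eta.
\label{eq:pqeq}
\end{equation}
Consequently the vector $\ell=(p,\eta,q)^T$ satisfies
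\begin{equation}
\ell^T(J+\gamma I)=\bigl(0,-F(\gamma)/\eta,0\bigr),\qquad
F(\gamma)=(1-\gamma)\eta^2-2Xp-5Zq.
\label{eq:left}
\end{equation}
Thus $\ell$ is a left eigenvector of $J$ whenever $F(\gamma)=0$. Set
\begin{equation}
U_{a,\gamma}=H_a(\bx-E)+\ell\cdot(\bx-E),\qquad
S=\ell\cdot E,\qquad e_1=p-aX,\qquad e_3=q-cZ.
\end{equation}
By \eqref{eq:shifted}, \eqref{eq:pqeq} and \eqref{eq:left},
\[
\dot U_{a,\gamma}+\gamma\,\ell\cdot(\bx-E)
=-F\tau-2au^2-v^2-5cw^2+\bigl(2aX+(2-\gamma)p\bigr)u\tau+\bigl(5cZ+(5-\gamma)q\bigr)w\tau.
\]
Adding $\gamma H_a(\bx-E)$ and substituting $u=\tu+X\tau$, $w=\tw+Z\tau$ gives
\begin{align}
\dot U_{a,\gamma}+\gamma U_{a,\gamma}={}&-F(\gamma)(\tau+\tau^2)
-\left(2-\tfrac\gamma2\right)a\tu^2-\left(5-\tfrac\gamma2\right)c\tw^2\nonumber\\
&+(2-\gamma)e_1\tu\tau+(5-\gamma)e_3\tw\tau-\tfrac\gamma2(S+Xe_1+Ze_3)\tau^2.
\label{eq:master}
\end{align}

\textbf{Lemma 2:} For all $\gamma\in[0,1]$ we have $-D<p<0<q<B$. Moreover, $F(0)=-\eta^2g'(\eta)\geq0$ and $F(1)<0$. For the weights $c=q/Z$ and $a=2-c$,
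\begin{equation}
1/Z<a<2,\qquad e_3=0,\qquad \eta Ze_1=-F(\gamma)-\gamma S.
\label{eq:weights}
\end{equation}

\emph{Proof:} By \eqref{eq:BD}, $\eta B>\frac{25}4\rho>2D$, so $q>0$. Differentiating $f(X(s),s,Z(s))=(0,g(s),0)^T$ at $s=\eta$ and multiplying by $\ell^T$ with $\gamma=0$ gives $F(0)=-\eta^2g'(\eta)$. This is nonnegative because $g<0$ on $(\eta,\infty)$.

Take $c=q/Z$. Since $AE=-N(E)$, we have $JE=N(E)$, and $\ell\cdot N(E)=\eta Z(p-aX)$. Multiplying \eqref{eq:left} by $E$ therefore gives the last identity in \eqref{eq:weights}. The first equation of \eqref{eq:pqeq} becomes
\begin{equation}
aZ=1-(2-\gamma)p/\eta.
\label{eq:aZ}
\end{equation}
At $\gamma=0$ we have $e_1\leq0$. Inserting $p=aX+e_1$ in \eqref{eq:aZ} and using \eqref{eq:basic} gives $a(2Z-\rho)=1-2e_1/\eta>0$. Hence $a>0$ and $p<0$ at $\gamma=0$, that is, $5B<\eta D$. By \eqref{eq:pq}, $p<0$ for every $\gamma\in[0,1]$. Now \eqref{eq:aZ} gives $a>1/Z$, \eqref{eq:pqeq} gives $p>-D$ and $q<B$, and $F(1)=-2Xp-5Zq<0$. \hfill$\square$

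\subsection{The Ellipsoid and Global Stability}
Let $\gamma_*$ be the least zero of $F$ in $[0,1)$, which exists by Lemma~2. Let $U=U_{a,\gamma_*}$, with the weights of Lemma~2 evaluated at $\gamma_*$. The set $\{U\leq0\}$ is a solid ellipsoid with $E$ on its boundary.

\textbf{Theorem 2:} Let $\rho\geq\rho_c$. Then $\dot U+\gamma_*U\leq0$ on $\R^3$, and
\begin{equation}
\max_{\At_\rho}U=U(E)=0.
\end{equation}
The set $\{U\leq\varepsilon\}$ is positively invariant for $\varepsilon\geq0$, is absorbing for $\varepsilon>0$, and is not absorbing for any $\varepsilon<0$. Moreover, $\gamma_*=0$ if and only if $\rho=\rho_c$, and in that case every solution tends to $0$ or to $E$.

\emph{Proof:} Write $\gamma=\gamma_*$, and suppose first that $\gamma>0$. Since $Xp>0$, $Zq>0$ and $2Xp+5Zq=(1-\gamma)\eta^2$, we have $0<S<\frac32\eta^2$. By \eqref{eq:weights}, $e_1=-\gamma S/(\eta Z)$, so $Xe_1>0$. Using $\gamma(2-\gamma)^2\leq2$ and $a>1/Z^2$, we find
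\[
(2-\gamma)^2e_1^2=\gamma(2-\gamma)^2\,\frac{S}{\eta^2}\,\frac{\gamma S}{Z^2}
<3a\gamma S<(4-\gamma)a\gamma(S+Xe_1).
\]
As $F(\gamma)=e_3=0$, this is the condition for the right side of \eqref{eq:master} to be negative definite in $(\tu,\tw,\tau)$. Along a bounded complete trajectory, $U(\bx(0))\leq e^{-\gamma t}U(\bx(-t))\to0$ as $t\to\infty$. Thus $U\leq0$ on $\At_\rho$.

If $\gamma=0$, then $e_1=e_3=0$, so
\begin{equation}
U=H_a(\bx)-H_a(E),\qquad \dot U=-2a\tu^2-5c\tw^2\leq0.
\label{eq:critical}
\end{equation}
By LaSalle's principle, the forward or backward limit set of a bounded trajectory lies on the line $\R E$ and in one level set of $U$. It is therefore finite and consists of an equilibrium. Since $f(sE)=(s^2-s)N(E)$ and $N(E)\neq0$, this equilibrium is $0$ or $E$. Both satisfy $U\leq0$, so monotonicity again gives $U\leq0$ on $\At_\rho$. There is no third equilibrium, so Lemma~1 forces $\rho=\rho_c$. Conversely, $g'(\eta)=0$ at $\rho=\rho_c$, and then $\gamma_*=0$.

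The statements on sublevel sets follow from the differential inequality and from $E\in\At_\rho\subset\{U\leq0\}$. \hfill$\square$

Let $a_c$ denote the weight $a$ used in $U$ at $\rho=\rho_c$.

\textbf{Theorem 3:} For $\rho\geq0$, the origin is globally asymptotically stable if and only if $\rho<\rho_c$. In that range $H_{a_c}$ decays exponentially along every solution.

\emph{Proof:} By \eqref{eq:critical}, the quadratic form $\dot H_{a_c}$ is negative semidefinite at $\rho=\rho_c$. At $\rho=0$ it is negative definite by \eqref{eq:negdef}, because $a_c>1/\rho_c>1/8$. The form is affine in $\rho$, so it is negative definite on $[0,\rho_c)$. For $\rho\geq\rho_c$, the equilibrium $E$ rules out global stability. \hfill$\square$

\textbf{Corollary 1:} For $\rho\geq\rho_c$, every solution satisfies $\limsup_{t\to\infty}t^{-1}\int_0^ty^2\,ds\leq\eta^2$, with equality at $E$.

\emph{Proof:} The case $\rho=\rho_c$ follows from Theorem~2. Otherwise $0<F(0)<\eta^2$, and the weights of Lemma~2 at $\gamma=0$ give $e_1^2/(2a)\leq F(0)/2$. By \eqref{eq:master},
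\[
\dot U_{a,0}\leq-F(0)\left(\tau+\tfrac12\tau^2\right)=-\frac{F(0)}{2\eta^2}\,(y^2-\eta^2).
\]
Averaging along a bounded solution proves the claim. \hfill$\square$

\section{The Asymptotically Optimal Convex Absorbing Set}
For $\varepsilon\geq0$ define
\begin{equation}
\Lambda_\rho^\varepsilon=
\begin{cases}
\{H_{a_c}\leq\varepsilon\},&0\leq\rho<\rho_c,\\[1mm]
\{U\leq\varepsilon\}\cap\displaystyle\bigcap_{a\in\{1/\rho,\;1,\;2-1/\rho\}}\{V_a\leq R_a^2+\varepsilon\},&\rho\geq\rho_c,
\end{cases}
\label{eq:Lambda}
\end{equation}
and put $\Lambda_\rho=\Lambda_\rho^0$. The limiting shape is the bicylinder
\begin{equation}
\Bi=\{\bx:\ y^2+2x^2\leq1,\ y^2+2z^2\leq1\}.
\end{equation}

\textbf{Theorem 4:}
\begin{enumerate}
\item[(i)] For every $\rho\geq0$, the sets $\Lambda_\rho^\varepsilon$ are compact, convex and positively invariant, and they are absorbing for $\varepsilon>0$. We have $\At_\rho\subset\Lambda_\rho\subset\operatorname{int}\Omega_\rho$, and the boundary of $\Lambda_\rho$ meets $\At_\rho$.
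\item[(ii)] As $\rho\to\infty$, both $\Lambda_\rho/(3\rho^2)$ and $\conv(\At_\rho)/(3\rho^2)$ converge to $\Bi$ in the Hausdorff metric.
\item[(iii)] The volume of $\Lambda_\rho$ is $(72+o(1))\rho^6$. Every closed convex absorbing set has volume at least $(72-o(1))\rho^6$, and every ellipsoid containing $\At_\rho$ has volume at least $(36\pi-o(1))\rho^6$.
\end{enumerate}

\emph{Proof:} Part (i) follows from Theorems~1--3. For (ii) we may scale by $\eta$, since $\eta\sim K\sim3\rho^2$ by \eqref{eq:eta}. Below, $\rho$ is sufficiently large.

\emph{Step 1: the upper bound.} For the three weights in \eqref{eq:Lambda}, $R_a^2=K^2+O(\rho^3)$. Also $z_a=0$ for $a=1/\rho$, and $x_a=O(\rho)$ for the other two weights, while $z_1=O(\rho)$. Hence $\Lambda_\rho/\eta$ lies in the ball $|\bx|\leq2$, and all its limit points belong to $\Bi$.

Consider any sequence $\rho\to\infty$ along which $\At_\rho/\eta$ has a Hausdorff limit $\At_\infty$. The rescaled solution $\hat\bx(s)=\bx(s/\eta)/\eta$ obeys
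\[
\hat\bx'=N(\hat\bx)+A\hat\bx/\eta,\qquad \|A\|/\eta\to0,
\]
so $\At_\infty$ is invariant under the Euler top. That flow conserves $|\bx|^2$ and $x^2-z^2$. Its level set $\{|\bx|=1,\ x^2=z^2\}$ consists of the poles $(0,\pm1,0)$ and the four heteroclinic orbits
\[
C_\varsigma^\pm=\{|\bx|=1,\ z=\pm x,\ \varsigma x>0\},\qquad \varsigma\in\{1,-1\}.
\]
The coordinate $y$ decreases along $C_\varsigma^+$ and increases along $C_\varsigma^-$. At each height $y\in(-1,1)$, these orbits pass through the four corners of the square section of $\Bi$. By compactness, (ii) will follow once we show that $\At_\infty$ contains all four.

Fix $\varsigma$ and put $\varphi=\varsigma(u+w)$, $\chi=\varsigma(u-w)$. By \eqref{eq:shifted},
\begin{equation}
\dot\varphi=\left(y-\tfrac72\right)\varphi+\tfrac32\chi+f_+,\qquad
\dot\chi=-\left(y+\tfrac72\right)\chi+\tfrac32\varphi+f_-,
\label{eq:phichi}
\end{equation}
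where $f_\pm=\varsigma(2X\pm5Z)\tau$. Thus $|f_\pm|\leq7\rho|\tau|$, and $|f_\pm|\leq21\rho$ on $\At_\rho$.

\emph{Step 2: leaving $E$.} In the truncated cone $\Gamma=\{\max(|\chi|,|v|)\leq\varphi\leq\eta/4\}$ we have $y\geq3\eta/4$, $|f_\pm|\leq\varphi/2$ and $|uw|\leq\varphi^2/4$. Therefore, on $\Gamma\setminus\{E\}$,
\[
\dot\varphi\geq\eta\varphi/2,\qquad |\dot v|\leq(5\rho+1+\eta/8)\varphi<\eta\varphi/2,
\]
and $|\chi|$ decreases where $|\chi|=\varphi$. Every solution starting in $\Gamma\setminus\{E\}$ thus leaves $\Gamma$ through the face $\varphi=\eta/4$. As the starting point tends to $E$, the exit time tends to infinity. A limit of the exit points gives a solution $\bx(t)$ with $\varphi(0)=\eta/4$ that lies in $\Gamma$ for all $t\leq0$. This solution belongs to $\At_\rho$. For $t\leq0$ it satisfies $\dot\chi+(y+\frac72)\chi\geq0$ with $y>0$ and $\chi$ bounded, so $\chi(0)\geq0$.

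Along a subsequence, the rescaled solutions converge locally uniformly to an Euler orbit in $\At_\infty$ with $\varsigma(x+z)=1/4$ at $s=0$. The bound $\varphi(t)\leq\frac\eta4e^{\eta t/2}$ for $t\leq0$ shows that this orbit tends to $(0,1,0)$ as $s\to-\infty$. It is therefore $C_\varsigma^+$, and $C_\varsigma^+\subset\At_\infty$.

\emph{Step 3: the sign of $\chi$.} Choose $s_0>0$ at which the limit orbit has $y<-1/2$, and put $t_0=s_0/\eta$. Then $y(t_0)<-\eta/2$, and $\varphi\geq c_0\eta$ on $[0,t_0]$ for a constant $c_0>0$ independent of $\rho$. On this interval $\dot\chi+(y+\frac72)\chi\geq c_0\eta$ and $y+\frac72\leq3\eta$. Since $\chi(0)\geq0$,
\[
\chi(t_0)\geq c_1:=c_0(1-e^{-3s_0})/3>0.
\]

\emph{Step 4: the return.} As long as $y\leq-\eta/2$, the solution stays in $\{\varphi\geq-1,\ \chi\geq c_1\}$. Indeed, in this region \eqref{eq:phichi} gives $\dot\varphi\geq\eta/2-21\rho>0$ where $\varphi=-1$, and
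\[
\dot\chi\geq\left(\tfrac\eta2-\tfrac72\right)\chi-\tfrac32-21\rho\geq\tfrac\eta4\chi.
\]
Since $\chi=O(\eta)$ on $\At_\rho$, there is a first time $t_1>t_0$ with $y(t_1)=-\eta/2$, and $t_1=O(\eta^{-1}\log\eta)$. At that time $\dot y\geq0$ and $\chi>0$.

The two Euler integrals, evaluated at $\bx(t)/\eta$, have time derivatives $O(\rho)$. They therefore change by $o(1)$ on $[0,t_1]$. Hence every limit point of $\bx(t_1)/\eta$ satisfies
\[
|\bx|=1,\qquad x^2=z^2,\qquad y=-\tfrac12,\qquad xz\leq0,\qquad \varsigma(x-z)\geq0.
\]
Such a point lies on $C_\varsigma^-$. Invariance gives $C_\varsigma^-\subset\At_\infty$, which proves (ii).

\emph{Step 5: volumes.} The volume of $\Bi$ is $\int_{-1}^12(1-y^2)\,dy=8/3$. By (ii) and convexity, $\conv(\At_\rho)\supset(1-o(1))3\rho^2\Bi$, and the first two claims of (iii) follow. The set $\Bi$ contains the orthonormal vectors $(0,1,0)$, $(1,0,1)/\sqrt2$, $(1,0,-1)/\sqrt2$ and their negatives. If an ellipsoid $\{(\bx-m)^TQ(\bx-m)\leq1\}$ contains these six points, then the diagonal entries of $Q$ in that basis are at most $1$. Hadamard's inequality gives $\det Q\leq1$, so the volume is at least $4\pi/3$. Rescaling proves the last claim. \hfill$\square$

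Convexity cannot be dropped from the lower bound in (iii). For $h=(x+\rho)^2-(z-\rho)^2$, completing squares gives $\dot h+6h\geq-\frac{33}4\rho^2$. Intersecting $\Lambda_\rho^\varepsilon$ with $\{h\geq-\frac{11}8\rho^2-\varepsilon\}$, for fixed $\varepsilon>0$, therefore gives a positively invariant absorbing set of volume $(36+o(1))\rho^6$.

\section{Exact Lyapunov Dimension}
Let $\Phi^t$ be the flow, and let $\alpha_1\geq\alpha_2\geq\alpha_3$ be the singular values of $D\Phi^t(\bx)$. For $d=k+s$ with integer $k$ and $0\leq s\leq1$, put $\omega_d=\alpha_1\cdots\alpha_k\alpha_{k+1}^s$. The Lyapunov dimension $\dim_L\At_\rho$ is the infimum of those $d$ for which $\max_{\At_\rho}\omega_d<1$ at some $t>0$. It bounds the Hausdorff dimension from above \cite{Kuznetsov2016}.

Eden's question is whether this dimension is attained at an equilibrium or a periodic orbit; see \cite{Kuznetsov2016}. For the Lorenz system it is attained at the origin over a wide parameter range \cite{Leonov2016}. For other systems it can be bounded computationally, and the extremal orbit need not be an equilibrium \cite{Parker2025}. For ETM-3D the extremal orbit is $E$.

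\textbf{Theorem 5:} Let $\rho\geq24/5$. The eigenvalue $-\sigma$ of $J$ with smallest real part is real, and
\begin{equation}
\dim_L\At_\rho=3-\frac8\sigma,\qquad \eta+3.5<\sigma<\eta+3.7.
\label{eq:dim}
\end{equation}

\emph{Proof:} We use \eqref{eq:basic}, \eqref{eq:BD} and \eqref{eq:eta} throughout. With $\Theta=\operatorname{diag}(1,1/\sqrt2,-1)$, put
\[
M(\bx)=-\Theta Df(\bx)\Theta^{-1}=
\begin{bmatrix}
2&\sqrt2(\rho-z)&y\\
(2z-1)/\sqrt2&1&(\rho-2x)/\sqrt2\\
y&\sqrt2(\rho+x)&5
\end{bmatrix}.
\]
Its symmetric part depends only on $y$:
\[
\Sigma(y)=\begin{bmatrix}2&m_1&y\\ m_1&1&m_2\\ y&m_2&5\end{bmatrix},\qquad
m_1=\frac{2\rho-1}{2\sqrt2},\quad m_2=\frac{3\rho}{2\sqrt2}.
\]
Write $M_*=M(E)$, $M_0=M(0)$ and $\xi=(\tu,\tw)^T$. Since $M$ is affine,
\begin{equation}
M(\bx)=(1+\tau)M_*-\tau M_0+W,
\label{eq:split}
\end{equation}
where $W$ is skew, linear in $\xi$, and of norm $\sqrt2|\xi|$. The Frobenius norms satisfy
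\begin{equation}
\begin{aligned}
\|M_0-3I\|_F&=\sqrt{4.5\rho^2+9.5}<2.22\rho,\\
\sqrt2\,\|\Sigma(0)-3I\|_F&=\sqrt{6.5\rho^2-2\rho+18.5}<2.63\rho.
\end{aligned}
\label{eq:norms}
\end{equation}

\emph{Step 1: the spectrum at $E$.} All entries of $M_*$ are positive, so $\sigma$ is its Perron root. Let $l$ be the positive unit left eigenvector, and let $l+n$, with $n\perp l$, be the right eigenvector. The principal submatrix in rows and columns $1,3$ has Perron root $\sigma_0=3.5+\sqrt{\eta^2+9/4}$, so $\sigma>\sigma_0>\eta+3.5$.

The second component of $l^TM_*=\sigma l^T$ gives $l_2<\sqrt{58}\,\rho/\eta^2$. Since $m_1^2+m_2^2<13\rho^2/8$,
\[
2l_2(m_1l_1+m_2l_3)<\sqrt{377}\,\rho^2/\eta^2<0.14.
\]
It follows that $\sigma=l^T\Sigma(\eta)l<\sigma_0+0.14<\eta+3.7$ and $l^T\Sigma(0)l<5.14$. Hence
\begin{equation}
\eta-1.64<\sigma-l^T\Sigma(0)l=2\eta l_1l_3\leq\eta.
\label{eq:k0pre}
\end{equation}

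For $\zeta\perp l$, let $G(\zeta)=\sigma|\zeta|^2-\zeta^T\Sigma(\eta)\zeta$. The quadratic form of $\Sigma(\eta)+(\eta-2)I$ is
\[
\eta(\delta_1+\delta_3)^2+3\delta_3^2+(\eta-1)\delta_2^2+2m_1\delta_2(\delta_1+\delta_3)+2(m_2-m_1)\delta_2\delta_3.
\]
It is nonnegative because $m_1^2/\eta+(m_2-m_1)^2/3<\rho^2<\eta-1$. Thus the larger eigenvalue of $G$ is at most $\sigma+\eta-2$. The trace of $G$ on $l^\perp$ is $3\sigma-8$, so the smaller eigenvalue is at least $2\sigma-\eta-6$. Consequently
\begin{equation}
\eta|\zeta|^2\leq G(\zeta)\leq2.03\,\eta|\zeta|^2.
\label{eq:gap}
\end{equation}
We have $(\sigma I-M_*)n=(M_*-M_*^T)l$ and $\|M_*-M_*^T\|<\sqrt{6.5}\,\rho$. Taking the scalar product with $n$ gives
\begin{equation}
|n|<2.55\,\rho/\eta<0.2125.
\label{eq:n}
\end{equation}

\emph{Step 2: a metric adapted to $E$.} Let $T=I-nl^T$, so that $T^{-1}=I+nl^T$. Denote by $\mu(\bx)$ the largest eigenvalue of the symmetric part of $TM(\bx)T^{-1}$, and put $L(\bx)=l^TM(\bx)(l+n)-\sigma$. We claim that
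\begin{equation}
\mu\leq\sigma+L+0.76\,\eta\tau^2+|\xi|^2/\eta.
\label{eq:mu}
\end{equation}
Write a unit vector as $\delta=\beta l+\zeta$ with $\zeta\perp l$. For any matrix $Y$ define $\mathcal F(Y)=\delta^TTYT^{-1}\delta-l^TY(l+n)$. Then $\mathcal F(I)=0$ and $\mathcal F(M_*)=-G(\zeta)$. In general,
\[
\mathcal F(Y)=(\delta^TY\delta-l^TYl)+(\beta\delta-l)^TYn-(n\cdot\zeta)\,l^TY(\delta+\beta n).
\]
Since $|\beta\delta-l|=|\zeta|$, the last two terms together are at most $|n|(2+|n|)\|Y\||\zeta|\leq0.471\|Y\||\zeta|$ in absolute value. The first term vanishes if $Y$ is skew. In general it is bounded by $\sqrt2|\zeta|$ times the Frobenius norm of the symmetric part of $Y$, because $\|\delta\delta^T-ll^T\|_F=\sqrt2|\zeta|$. Taking $Y=W$ and $Y=M_0-3I$, and using \eqref{eq:norms}, we get
\[
|\mathcal F(W)|\leq\tfrac23|\xi||\zeta|\leq|\xi|^2/\eta+G/9,\qquad
|\mathcal F(M_0)|\leq3.68\rho|\zeta|\leq0.31\,\eta|\zeta|.
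\]
By \eqref{eq:split}, for $\zeta\neq0$,
\[
\mathcal F(M)-\frac{|\xi|^2}\eta\leq-\tfrac89G+|\tau|\,(G+0.31\eta|\zeta|)
\leq\frac{9(G+0.31\eta|\zeta|)^2}{32\,G}\,\tau^2.
\]
By \eqref{eq:gap}, $G=\lambda\eta|\zeta|^2$ with $1\leq\lambda\leq2.03$. Since $|\zeta|\leq1$, the last coefficient is at most $\frac9{32}\eta(\lambda+0.31)^2/\lambda<0.76\,\eta$. For $\zeta=0$ we have $\mathcal F(M)=0$. This proves \eqref{eq:mu}.

\emph{Step 3: the auxiliary function.} Write $\simeq$ for equality up to the time derivative of a polynomial in $\bx$. By \eqref{eq:split}, $L=k_0\tau+j\cdot\xi$, where $|j|\leq\sqrt2|n|$ and
\[
k_0=\sigma-l^T\Sigma(0)l-l^T(M_0-3I)n.
\]
By \eqref{eq:norms} and \eqref{eq:n}, the last term has modulus less than $5.67\rho^2/\eta<2.3$. Then \eqref{eq:k0pre} gives $|k_0-\eta|<4<0.07\eta$.

Put $\nu=\tau+\tau^2$. The first and third equations of \eqref{eq:shifted} can be written as
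\[
\begin{bmatrix}\dot u\\ \dot w\end{bmatrix}
=C\xi+\eta\tau\begin{bmatrix}\tw\\ \tu\end{bmatrix}+\eta\nu\begin{bmatrix}Z\\ X\end{bmatrix},\qquad
C=\begin{bmatrix}-2&\eta\\ \eta&-5\end{bmatrix}.
\]
The vector $j'=\eta C^{-1}j$ satisfies $|j'|\leq\sqrt2|n|\,\eta/(\eta-5)<1/3$. Therefore
\begin{equation}
L\simeq k_1\nu-k_0\tau^2-\tau\,j'\cdot(\tw,\tu),\qquad k_1=k_0-j'\cdot(Z,X),
\label{eq:L}
\end{equation}
and $|k_1-\eta|<0.07\eta+\sqrt2\rho/3<0.11\eta$.

Now apply \eqref{eq:master} with $\gamma=0$, $a=10/7$ and $c=4/7$:
\begin{equation}
F(0)\nu\simeq-\tfrac{20}7|\xi|^2+2e_1\tu\tau+5e_3\tw\tau.
\label{eq:nu}
\end{equation}
The bounds $-D<p<0<q<B$ give $|e_1|<11\rho/7$ and $|e_3|<10\rho/7$, so $|(2e_1,5e_3)|<8\rho<2\eta/3$. They also give $\frac89\eta^2<\eta^2-16\rho^2<F(0)<\eta^2$. Hence $\theta=k_1\eta/F(0)$ lies in $[0.89,1.25]$. Substituting \eqref{eq:nu} into \eqref{eq:L}, we obtain a polynomial $\Psi$ such that
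\[
L-\dot\Psi\leq-0.93\,\eta\tau^2+\frac{2\theta+1}3|\tau||\xi|-\frac{20\theta}7\frac{|\xi|^2}\eta
\leq-0.76\,\eta\tau^2-\frac{|\xi|^2}\eta.
\]
The second inequality requires $(2\theta+1)^2/9\leq0.68\,(20\theta/7-1)$. This holds at $\theta=0.89$ and at $\theta=1.25$, and hence between them by convexity. Together with \eqref{eq:mu}, we have shown that
\begin{equation}
\mu\leq\sigma+\dot\Psi\quad\text{on }\R^3.
\label{eq:final}
\end{equation}

\emph{Step 4: the dimension.} The matrix $Y(t)=T\Theta(D\Phi^t)^{-1}(T\Theta)^{-1}$ solves $\dot Y=Y\,TMT^{-1}$, so $\|Y(t)\|\leq\exp\int_0^t\mu\,ds$. Since $\Psi$ is bounded on $\At_\rho$, \eqref{eq:final} gives $\|(D\Phi^t)^{-1}\|\leq C_\rho e^{\sigma t}$ uniformly on $\At_\rho$. For $2\leq d\leq3$,
\[
\omega_d=e^{-8t}\,\|(D\Phi^t)^{-1}\|^{3-d},
\]
which tends to zero uniformly when $d>d_*:=3-8/\sigma$. At $E$ we have $\|e^{-tJ}\|\geq e^{\sigma t}$, so $\omega_{d_*}\geq1$ for all $t>0$. The function $d\mapsto\log\omega_d$ is concave and vanishes at $0$, so $\omega_d\geq1$ at $E$ for all $d\leq d_*$. This proves \eqref{eq:dim}. \hfill$\square$

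At the benchmark value $\rho=8$, \eqref{eq:eta} gives $173<\eta<184$, and hence $2.954<\dim_L\At_8<2.958$. The Lyapunov spectrum reported in \cite{ETM} for the observed chaotic attractor corresponds to a Kaplan--Yorke dimension of about $2.12$. The dimension of the global attractor is thus governed by the distant equilibrium $E$.

\section{Discussion}
Table~\ref{tab:compare} compares the present results with those of \cite{ETM}. Theorem~4(iii) shows that $\Omega_\rho$ already has, to leading order, the least volume possible for a single ellipsoid. No optimization over balls or ellipsoids, including those of \cite{Liao2025,Bhattacharjee2026}, can therefore reach the volume of $\Lambda_\rho$ for large $\rho$. The gain comes from using both Euler integrals at once, and the heteroclinic excursions from $E$ show that no other convex set does better asymptotically.

\begin{table}[!h]
\caption{Global Results for ETM-3D}
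\label{tab:compare}
\centering
\footnotesize
\begin{tabular}{@{}lll@{}}
\toprule
Property & Reference \cite{ETM} & Present work\\
\midrule
Enclosure for $0\leq\rho<\rho_c$ & ball of positive radius & the origin alone\\
Enclosure for $\rho\geq\rho_c$ & ball disjoint at its boundary from $\At_\rho$ & smaller set touching $\At_\rho$\\
Volume as $\rho\to\infty$ & $36\pi\rho^6$ & $72\rho^6$, optimal among convex sets\\
Global stability of the origin & not addressed & if and only if $\rho<\rho_c$\\
Lyapunov dimension of $\At_\rho$ & not addressed & $3-8/\sigma$ for $\rho\geq24/5$\\
\bottomrule
\end{tabular}
\end{table}

The enclosure of $\rho_c$ in Lemma~1 agrees with the first saddle-node value computed in \cite{ETM}. The origin is still linearly stable at $\rho_c$, and the attractor jumps there from a point to a set containing an equilibrium with $y>5$.

The results have limits. At a fixed $\rho\geq\rho_c$ we prove contact with the attractor at $E$, whereas optimality of the whole shape is asymptotic. For $\rho_c\leq\rho<24/5$, the argument of Theorem~5 gives only the lower bound $\dim_L\At_\rho\geq3-8/\sigma$. Negative $\rho$ is not treated. A Lyapunov dimension above $2$ does not prove chaos, for which the evidence remains numerical.

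\section{Conclusion}
The absorbing ball of ETM-3D has been replaced by an explicit convex set that touches the global attractor for every $\rho\geq0$ and reproduces its convex hull as $\rho\to\infty$. A single equilibrium determines the threshold of global stability, the extremal level of the invariant ellipsoid, the largest mean of $y^2$, and, for $\rho\geq24/5$, the Lyapunov dimension. It remains open whether the dimension formula holds down to $\rho_c$, and what the limit of the rescaled attractor is before the convex hull is taken.

\begin{thebibliography}{20}
\bibitem{Lorenz1963}
E.~N. Lorenz, ``Deterministic nonperiodic flow,'' \emph{J. Atmos. Sci.}, vol.~20, no.~2, pp.~130--141, 1963.

\bibitem{Schlegel2015}
M. Schlegel and B.~R. Noack, ``On long-term boundedness of Galerkin models,'' \emph{J. Fluid Mech.}, vol.~765, pp.~325--352, 2015.

\bibitem{Liao2025}
S.-C. Liao, A.~L. Heide, M.~S. Hemati, and P.~J. Seiler, ``A convex optimization approach to compute trapping regions for lossless quadratic systems,'' \emph{Int. J. Robust Nonlinear Control}, vol.~35, no.~6, pp.~2425--2436, 2025.

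\bibitem{Bhattacharjee2026}
D. Bhattacharjee, S.-C. Liao, P.~J. Seiler, and M.~S. Hemati, ``Trapping regions for quadratic systems with generalized lossless nonlinearities,'' arXiv:2604.17027, 2026.

\bibitem{Doering1995}
C.~R. Doering and J.~D. Gibbon, ``On the shape and dimension of the Lorenz attractor,'' \emph{Dyn. Stab. Syst.}, vol.~10, no.~3, pp.~255--268, 1995.

\bibitem{Goluskin2020}
D. Goluskin, ``Bounding extrema over global attractors using polynomial optimisation,'' \emph{Nonlinearity}, vol.~33, 2020, arXiv:1807.09814.

\bibitem{Darrow2026}
D. Darrow, E. Carlson, and D. Goluskin, ``Quartic Lyapunov functions for global fluid stability,'' arXiv:2606.18232, 2026.

\bibitem{ETM}
R. Khalili-Amirabadi and M. Jalaeian-Farimani, ``ETM-3D: A one-parameter multistable quadratic flow with an explicit absorbing set and intermittent chaos,'' arXiv:2610.04768, 2026.

\bibitem{Tsang2008}
Y.-K. Tsang and W.~R. Young, ``Energy-enstrophy stability of $\beta$-plane Kolmogorov flow with drag,'' \emph{Phys. Fluids}, vol.~20, Art. no.~084102, 2008.

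\bibitem{Tobasco2018}
I. Tobasco, D. Goluskin, and C.~R. Doering, ``Optimal bounds and extremal trajectories for time averages in nonlinear dynamical systems,'' \emph{Phys. Lett. A}, vol.~382, pp.~382--386, 2018.

\bibitem{Kuznetsov2016}
N.~V. Kuznetsov, ``The Lyapunov dimension and its estimation via the Leonov method,'' \emph{Phys. Lett. A}, vol.~380, pp.~2142--2149, 2016.

\bibitem{Temam1997}
R. Temam, \emph{Infinite-Dimensional Dynamical Systems in Mechanics and Physics}, 2nd~ed. New York, NY, USA: Springer, 1997.

\bibitem{Leonov2016}
G.~A. Leonov, N.~V. Kuznetsov, N.~A. Korzhemanova, and D.~V. Kusakin, ``Lyapunov dimension formula for the global attractor of the Lorenz system,'' \emph{Commun. Nonlinear Sci. Numer. Simul.}, vol.~41, pp.~84--103, 2016.

\bibitem{Parker2025}
J.~P. Parker and D. Goluskin, ``Computation of attractor dimension and maximal sums of Lyapunov exponents using polynomial optimization,'' arXiv:2510.14870, 2025.
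\end{thebibliography}
\end{document}
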